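\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\NC}{\mathbf{NC}_{k,n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}

\begin{document}

\title[The PK Polytope and Generalized Roots]{The PK Polytope and Generalized Roots:\\ A Short Proof by Two-by-Two Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Early proved that the facets of the Planar Kinematics (PK) polytope are indexed by the $\binom nk-n$ generalized positive roots. He also proved that noncrossing collections give a flag unimodular triangulation of the generalized root polytope, whose volume is a $k$-dimensional Catalan number. We give a short, self-contained proof of these results for all $2\le k\le n-2$.

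The monomials that define the PK polytope label the edges of a grid, and this turns each linear function into a flow. The noncrossing decomposition of the flow is then found by filling in $2\times2$ matrices with known row and column sums. This one step gives existence, uniqueness and integrality together.
\end{abstract}

\maketitle
\tablecontents

\section{Introduction}

A planar tree amplitude in the biadjoint cubic scalar theory is a sum over the triangulations of an $n$-gon. When every planar invariant equals one, the sum counts its terms and returns a Catalan number. Cachazo, Early, Guevara and Mizera \cite{CEGM} extended this amplitude to a family $m^{(k)}_n$. Cachazo and Early \cite{CE} conjectured that its value at the corresponding Planar Kinematics (PK) point is $C^{(k)}_{n-k}$, the number of standard Young tableaux of rectangular shape $k\times(n-k)$.

Early \cite{E} obtained this value by combining the volume formula of \cite{AHL} with two theorems about a dual pair of lattice polytopes. Our aim is a simpler proof of those two theorems.

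\subsection{Background and Summary of Results}

Fix $2\le k\le n-2$ and put $m=n-k$. Let $\cH$ be the space of real $(k-1)\times m$ matrices $(\alpha_{i,j})$ whose rows each sum to zero. A subset $J=\{j_1<\dots<j_k\}$ of $[n]$ is \emph{frozen} if it is a cyclic interval. The \emph{generalized positive root} of $J$ and the \emph{root polytope} are
\[
\gamma_J=\sum_{i=1}^{k-1}\ \sum_{t=j_i-i+1}^{j_{i+1}-i-1}\alpha_{i,t}\ \in\cH^*,
\qquad
\cR=\cR^{(k)}_{n-k}=\conv\{\gamma_J: J\text{ nonfrozen}\}.
\]
The \emph{PK polytope} is the Newton polytope
\[
\Pi=\Pi^{(k)}_{n-k}=\Newt\left(\frac{P_1\cdots P_{k-1}\,Q_1\cdots Q_{m-1}}{\prod_{i=1}^{k-1}\prod_{j=1}^m x_{i,j}}\right),
\]
where
\[
P_i=\sum_{j=1}^m x_{i,j},
\qquad
Q_j=\sum_{i=1}^{k}\ \prod_{r=1}^{i-1}x_{r,j}\prod_{r=i}^{k-1}x_{r,j+1}.
\]
Write $\NC$ for the complex of pairwise noncrossing collections of nonfrozen subsets (Definition \ref{def:nc}).

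\begin{thm}[{\cite[Theorem 1.1]{E}}]\label{thm:facets}
The PK polytope is
\[
\Pi=\{\alpha\in\cH:\ \gamma_J(\alpha)+1\ge0\text{ for all nonfrozen }J\},
\]
and these $\binom nk-n$ inequalities define distinct facets.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2 and Section 4]{E}}]\label{thm:triang}
The simplices
\[
[\cJ]=\conv\bigl(\{0\}\cup\{\gamma_J:J\in\cJ\}\bigr),\qquad \cJ\in\NC,
\]
together with their faces, form a flag unimodular triangulation of $\cR$. The normalized volume of $\cR$ is $C^{(k)}_{n-k}$.
\end{thm}

We derive both from Theorem \ref{thm:fan}: every $\varphi\in\cH^*$ has exactly one nonnegative noncrossing expansion in the roots, and its coefficients add up to $-\min_\Pi\varphi$.

In \cite{E} the expansion is built by induction on $k$, starting from the known case $k=2$ and removing crossings case by case. Unimodularity takes a second induction. The facets require a dimension count and a lemma on simultaneous minimization.

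A second route goes through order and flow polytopes. Petersen, Pylyavskyy and Speyer \cite{PPS} translated noncrossing sets into nonkissing paths and showed that these triangulate an order polytope. They split each edge into parallel strands and reconnect the strands by a driving rule. Danilov, Karzanov and Koshevoy \cite{DKK} treated general framed graphs using orders on partial routes, and Santos, Stump and Welker \cite{SSW} gave a proof by an algorithm on tableaux. Garver and McConville \cite{GM} realized the reduced complex as a complete fan. The quotient of flows by straight routes, and the convex polytope it produces, appear in greater generality in the work of Braun and Cornejo \cite{BC} and of Berggren \cite{B}. Closest to our setting, Early and Lam \cite{EL} deduce the noncrossing fan from \cite{SSW}. They also prove that the PK weight equals the noncrossing weight, which is the counterpart on the positive tropical Grassmannian of our formula for the sum of the coefficients.

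The grid model and the statements of Lemma \ref{lem:kiss}, Proposition \ref{prop:flow} and Theorem \ref{thm:fan} should therefore be credited to these authors. Our contribution lies in two simplifications.
\begin{enumerate}
\item We decompose a flow by computing the total weight on \emph{every subpath}, in order of length. At each step the noncrossing condition leaves exactly one choice, given by the $2\times2$ case of the northwest corner rule from transportation theory. There are no strands or routes to order, no crossings to remove, and no separate uniqueness argument.
\item We match the monomials of the $P_i$ and $Q_j$ with the edges of the grid. One explicit formula then lifts $\varphi$ to a flow and computes $\min_\Pi\varphi$. Convexity of the union of the simplices, duality and the facets all follow from it.
\end{enumerate}
No result from the works above is assumed, not even the case $k=2$ or the number of maximal noncrossing collections.

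\subsection{Structure of the Paper}
\begin{itemize}
\item Section \ref{sec:flows} describes the roots and the PK polytope on the grid.
\item Section \ref{sec:triang} decomposes flows and proves Theorem \ref{thm:triang}.
\item Section \ref{sec:facets} proves Theorem \ref{thm:facets}.
\end{itemize}

\subsection{Notation and Key Definitions}

We write $\eps_{i,j}$ for the standard basis of $\R^{(k-1)\times m}$. As in \cite{E}, the lattice in $\cH^*$ is the one generated by the coordinate functions $\alpha_{i,j}$. Volume is normalized so that a unimodular simplex has volume one.

Two sets of equal size are \emph{weakly separated} unless the difference of their indicator vectors has four nonzero entries that alternate in sign.

\begin{defn}\label{def:nc}
The sets $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$ \emph{cross} if there are $a<b$ such that $i_\ell=j_\ell$ for all $a<\ell<b$, and $\{i_a,\dots,i_b\}$ and $\{j_a,\dots,j_b\}$ are not weakly separated. Otherwise they are \emph{noncrossing}.
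\end{defn}

The common middle entries cancel in the difference of indicator vectors. So $I$ and $J$ cross exactly when, possibly after exchanging them, there are $a<b$ with
\begin{equation}\label{eq:cross}
i_a<j_a<i_b<j_b,\qquad i_\ell=j_\ell\quad(a<\ell<b).
\end{equation}

\section{Generalized Roots, the PK Polytope and Flows}\label{sec:flows}

Draw the integer points $(i,j)$ of the rectangle $[0,k]\times[0,m]$ with $i$ increasing downward and $j$ to the right. Points off the boundary are \emph{inner}. The \emph{grid} is the directed graph with edges
\begin{align*}
h_{i,j}&:(i,j-1)\to(i,j) &&(1\le i\le k-1,\ 1\le j\le m),\\
v_{i,j}&:(i-1,j)\to(i,j) &&(1\le i\le k,\ 1\le j\le m-1).
\end{align*}
We say that these have types $H$ and $V$, respectively. An inner point has one incoming and one outgoing edge of each type. A boundary point meets at most one edge.

All paths are directed. A \emph{route} is a path joining two distinct boundary points. The straight routes, namely the $k-1$ rows and $m-1$ columns, are called \emph{lines}. They partition the edges. A \emph{segment} is a path, possibly a single point, all of whose points are inner. For a segment $w$ and $X,Y\in\{H,V\}$, we write $Xw$, $wY$ and $XwY$ for the paths obtained by adding the incoming edge of type $X$, the outgoing edge of type $Y$, or both.

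To a $k$-subset $J$ associate the lattice path from $(0,0)$ to $(k,m)$ whose $s$th step goes down if $s\in J$ and right otherwise. Its $i$th downward step lies in column $j_i-i$. Deleting the steps along the boundary leaves nothing if $J=[1,k]$ or $J=[m+1,n]$, and otherwise leaves a route $R_J$. Every route arises exactly once in this way. Row $i$ comes from $[1,i]\cup[m+i+1,n]$, and column $j$ comes from $[j+1,j+k]$. Hence the nonfrozen subsets correspond to the routes that are not lines.

\begin{lem}[\cite{PPS}]\label{lem:kiss}
Let $R_I$ and $R_J$ be routes. Then $I$ and $J$ cross if and only if, for some segment $w$, one route contains $HwV$ and the other contains $VwH$. In particular, a line crosses nothing.
\end{lem}

\begin{proof}
Let $A_\ell=i_\ell-\ell$ and $B_\ell=j_\ell-\ell$ be the columns of the downward steps. Condition \eqref{eq:cross} is equivalent to
\[
A_a<B_a\le A_b<B_b,\qquad A_\ell=B_\ell\quad(a<\ell<b).
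\]
Indeed, $j_a<i_b$ and $B_a\le A_b$ are the same inequality if $b=a+1$, and both follow from $i_{a+1}=j_{a+1}$ if $b>a+1$. The displayed condition says precisely that the two routes share a segment $w$ from $(a,B_a)$ to $(b-1,A_b)$, with $HwV\subseteq R_I$ and $VwH\subseteq R_J$.
\end{proof}

A \emph{flow} is a nonnegative real function $f$ on the edges such that
\[
f(h_{i,j})+f(v_{i,j})=f(h_{i,j+1})+f(v_{i+1,j})
\]
at every inner point $(i,j)$. Its \emph{value} $|f|$ is the sum of $f$ over the first edges of the lines. It is \emph{reduced} if it vanishes on at least one edge of every line. Define
\[
\gamma(f)=\sum_{i,j}f(h_{i,j})\,\alpha_{i,j}\ \in\cH^*.
\]
The indicator $\chi_R$ of a route $R$ is a flow of value one. The route $R_J$ uses $h_{i,t}$ exactly when $j_i-i<t\le j_{i+1}-i-1$, so $\gamma(\chi_{R_J})=\gamma_J$.

To place the PK polytope on the same grid, label the edges by vectors of $\cH$:
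\[
u(h_{i,j})=\eps_{i,j}-\eps_{i,1},
\qquad
u(v_{i,j})=\sum_{r<i}(\eps_{r,j}-\eps_{r,j+1}).
\]
The first edge of each line has label $0$. The labels on row $i$ are the exponent vectors of $P_i/x_{i,1}$, and those on column $j$ are the exponent vectors of $Q_j/\prod_r x_{r,j+1}$. These denominators use each variable once, so $\Pi$ is the Minkowski sum
\begin{equation}\label{eq:mink}
\Pi=\sum_{\text{lines }L}\conv\{u(e):e\in L\}.
\end{equation}

\begin{lem}\label{lem:lift}
For each $\varphi\in\cH^*$ there is exactly one reduced flow $f_\varphi$ with $\gamma(f_\varphi)=\varphi$. On a line $L$ it is given by
\begin{equation}\label{eq:lift}
f_\varphi(e)=\varphi(u(e))-\min_{e'\in L}\varphi(u(e')).
\end{equation}
It is integral if $\varphi$ is a lattice point, and $|f_\varphi|=-\min_\Pi\varphi$.
\end{lem}

\begin{proof}
At an inner point $(i,j)$ the labels satisfy
\[
u(h_{i,j})-u(h_{i,j+1})=\eps_{i,j}-\eps_{i,j+1}=u(v_{i+1,j})-u(v_{i,j}).
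\]
The vectors in the middle form a basis of $\cH$. Hence a nonnegative function $f$ is a flow with $\gamma(f)=\varphi$ if and only if, at every inner point,
\[
f(h_{i,j})-f(h_{i,j+1})=\varphi(\eps_{i,j}-\eps_{i,j+1})=f(v_{i+1,j})-f(v_{i,j}).
\]
This says that $f(e)-\varphi(u(e))$ is constant along each line. Requiring $f$ to have minimum zero on each line fixes the constants and gives \eqref{eq:lift}, from which integrality is clear. Summing \eqref{eq:lift} over the first edges and using \eqref{eq:mink} gives the value.
\end{proof}

\section{Triangulation}\label{sec:triang}

The next proof is the main step of the paper.

\begin{prop}[\cite{PPS,DKK,SSW}]\label{prop:flow}
Every flow $f$ has exactly one expansion $f=\sum_R c_R\chi_R$ in which all $c_R\ge0$ and the routes with $c_R>0$ correspond to pairwise noncrossing subsets. If $f$ is integral, so are the $c_R$.
\end{prop}

\begin{proof}
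Let $r_H,r_V,s_H,s_V\ge0$ satisfy $r_H+r_V=s_H+s_V$. There is exactly one nonnegative $2\times2$ matrix with row sums $r_H,r_V$, column sums $s_H,s_V$, and a zero off the diagonal. Indeed, the off-diagonal entries must differ by $r_H-s_H$, so the matrix is
\begin{equation}\label{eq:nw}
\begin{pmatrix}
\min(r_H,s_H)&\max(r_H-s_H,0)\\
\max(s_H-r_H,0)&\min(r_V,s_V)
\end{pmatrix}.
\end{equation}

Given weights $c_R\ge0$, put $F(p)=\sum_{R\supseteq p}c_R$ for every path $p$ with at least one edge. Then for all segments $w$ and all $X,Y\in\{H,V\}$,
\begin{equation}\label{eq:add}
F(Xw)=F(XwH)+F(XwV),\qquad F(wY)=F(HwY)+F(VwY).
\end{equation}
Conversely, every nonnegative solution $F$ of \eqref{eq:add} arises in this way, with $c_R=F(R)$. This is because a path that is not a route has the form $Xw$ or $wY$, so that \eqref{eq:add} determines its value from those of longer paths.

The equation $f=\sum c_R\chi_R$ says that $F=f$ on single edges. By Lemma \ref{lem:kiss}, the noncrossing condition says that for every segment $w$ the matrix
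\[
M_w=\begin{pmatrix}F(HwH)&F(HwV)\\F(VwH)&F(VwV)\end{pmatrix}
\]
has a zero off the diagonal. Equations \eqref{eq:add} prescribe the row and column sums of $M_w$. We must show that exactly one nonnegative $F$ meets these conditions.

Start with $F=f$ on edges and proceed through $\ell=0,1,2,\dots$. Each path with $\ell+2$ edges indexes exactly one entry of exactly one $M_w$, where $w$ has $\ell$ edges. The prescribed sums of this matrix are values on paths with $\ell+1$ edges, so they are already known. By \eqref{eq:nw}, there is exactly one way to fill in $M_w$, provided that
\[
F(Hw)+F(Vw)=F(wH)+F(wV).
\]
For $\ell=0$ this is the flow condition. For $\ell\ge1$ both sides equal $F(w)$, by the equations \eqref{eq:add} imposed at the previous step. Thus $F$ exists and is unique. Formula \eqref{eq:nw} preserves integrality.
\end{proof}

\begin{thm}\label{thm:fan}
Every $\varphi\in\cH^*$ has exactly one expansion $\varphi=\sum_Jc_J\gamma_J$ with nonnegative coefficients supported on a collection in $\NC$. The coefficients are integers if $\varphi$ is a lattice point, and
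\begin{equation}\label{eq:weight}
\sum_J c_J=-\min_{\alpha\in\Pi}\varphi(\alpha).
\end{equation}
\end{thm}

\begin{proof}
A flow $f$ is reduced if and only if no line occurs in its noncrossing expansion. Indeed, if $L$ occurs, then $f>0$ on $L$. Conversely, suppose that $f\ge t>0$ on $L$. Since $L$ crosses nothing, adding $t\chi_L$ to the expansion of $f-t\chi_L$ gives the expansion of $f$, and $L$ occurs in it.

By Lemma \ref{lem:lift}, the expansions of $\varphi$ in the statement therefore correspond exactly to the noncrossing expansions $f_\varphi=\sum c_J\chi_{R_J}$. Proposition \ref{prop:flow} gives existence, uniqueness and integrality. Taking values gives $\sum c_J=|f_\varphi|=-\min_\Pi\varphi$.
\end{proof}

\begin{example}
Let $(k,n)=(3,6)$ and $\varphi=\gamma_{135}+\gamma_{246}$. The flow $f_\varphi$ reads $1,1,0$ along row $1$ and along column $1$, and it reads $0,1,1$ along row $2$ and along column $2$. At the points $(1,1)$ and $(2,2)$ all prescribed sums are $1$, so $M_w$ is the identity and the routes go straight. At $(1,2)$ and $(2,1)$ they are forced to turn. We obtain the routes $h_{1,1}h_{1,2}v_{2,2}v_{3,2}$ and $v_{1,1}v_{2,1}h_{2,2}h_{2,3}$. Thus $\varphi=\gamma_{145}+\gamma_{236}$ and $\min_\Pi\varphi=-2$.
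\end{example}

The passage from unique expansions to triangulations is standard. We record it because it will be used twice.

\begin{lem}\label{lem:std}
Let $C\subseteq\R^d$ be a full-dimensional convex cone, and let $y_J\in C$ be lattice points indexed by the vertices of a finite simplicial complex $\Delta$. Suppose that every point of $C$ has exactly one expansion $\sum c_Jy_J$ with nonnegative coefficients supported on a face of $\Delta$, and that lattice points have integer coefficients. Then the simplices $\conv(\{0\}\cup\{y_J:J\in\sigma\})$ for $\sigma\in\Delta$, with their faces, form a unimodular triangulation of the set of points with $\sum c_J\le1$. All its maximal simplices have dimension $d$.
\end{lem}

\begin{proof}
Put $y_\sigma=\sum_{J\in\sigma}y_J$. A linear relation among the $y_J$ with $J\in\sigma$ would perturb this to a second expansion of $y_\sigma$, so these vectors are independent. The simplices cover the stated set. By uniqueness, those of $\sigma$ and $\tau$ meet in that of $\sigma\cap\tau$.

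If $\sigma$ is maximal, then $y_\sigma$ lies in the cone of no other face. These finitely many closed cones cover $C$, so the cone of $\sigma$ contains all points of $C$ near $y_\sigma$ and has dimension $d$. By integrality, the only lattice point $\sum_{J\in\sigma}c_Jy_J$ with all $0\le c_J<1$ is the origin. Hence the $y_J$ with $J\in\sigma$ form a lattice basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triang}]
By Theorem \ref{thm:fan} and Lemma \ref{lem:std}, the simplices $[\cJ]$ give a unimodular triangulation of
\[
\{\varphi\in\cH^*:\ \varphi(\alpha)\ge-1\text{ for all }\alpha\in\Pi\}.
\]
This set is convex, so it is the convex hull of $0$ and the roots. Adding a root $\gamma_J$ to the expansion of $-\gamma_J$ and rescaling writes $0$ as a convex combination of roots. Hence the set is $\cR$. As a complex, the triangulation is the cone with apex $0$ over the clique complex $\NC$, so it is flag.

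The volume of $\cR$ is the number $N$ of maximal collections in $\NC$. We count them using the usual identification of a planar flow polytope with an order polytope \cite{PPS,MMS} and Stanley's triangulation of the latter \cite{S}. Let $T_{i,j}$ be a number attached to the unit cell with lower right corner $(i,j)$, where $1\le i\le k$ and $1\le j\le m$. The flow condition is exactly the consistency condition, around each inner point, for the equations
\[
f(h_{i,j})=T_{i+1,j}-T_{i,j},\qquad f(v_{i,j})=T_{i,j}-T_{i,j+1},\qquad T_{1,m}=0.
\]
These equations identify flows with the arrays $T\in\R^{km-1}$ that weakly increase downward and leftward from the fixed entry $T_{1,m}=0$. Integer points correspond, and $|f|=T_{k,1}$.

Now compute the volume of the polytope of flows with $|f|\le1$ in two ways. By Proposition \ref{prop:flow} and Lemma \ref{lem:std} it is $N$, since a maximal noncrossing set of routes consists of all the lines and a maximal collection in $\NC$. On the other hand, sorting the entries of $T$ cuts the polytope into simplices $0\le t_1\le\dots\le t_{km-1}\le1$ of volume one. There is one for each total order of the cells that increases downward and leftward, that is, for each standard Young tableau of the mirrored rectangle. Hence $N=C^{(k)}_{n-k}$.
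\end{proof}

\section{Facets of the PK Polytope}\label{sec:facets}

\begin{proof}[Proof of Theorem \ref{thm:facets}]
For nonfrozen $J$, equation \eqref{eq:weight} with $\varphi=\gamma_J$ gives $\min_\Pi\gamma_J=-1$. So all the inequalities hold on $\Pi$. Conversely, suppose that $\alpha\in\cH$ satisfies them. Expanding an arbitrary $\varphi\in\cH^*$ by Theorem \ref{thm:fan}, we get
\[
\varphi(\alpha)=\sum_Jc_J\gamma_J(\alpha)\ \ge\ -\sum_Jc_J=\min_\Pi\varphi.
\]
No linear function separates $\alpha$ from $\Pi$, so $\alpha\in\Pi$.

It remains to find, for each nonfrozen $J$, a point of $\Pi$ at which only the inequality of $J$ is tight. No route is contained in another. In particular, $L\setminus R_J$ contains an edge for every line $L$, and we may put
\[
\alpha^J=\sum_{\text{lines }L}\ \frac1{|L\setminus R_J|}\sum_{e\in L\setminus R_J}u(e).
\]
This point lies in $\Pi$ by \eqref{eq:mink}. For nonfrozen $I$ the flow $\chi_{R_I}$ is reduced, so it equals $f_{\gamma_I}$. Take $\varphi=\gamma_I$ in \eqref{eq:lift}, average over $e\in L\setminus R_J$, and sum over $L$. The minima add up to $\min_\Pi\gamma_I=-1$, so
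\[
\gamma_I(\alpha^J)+1=\sum_{\text{lines }L}\frac{|R_I\cap(L\setminus R_J)|}{|L\setminus R_J|}.
\]
The right side vanishes exactly when every edge of $R_I$ lies in $R_J$, that is, when $I=J$. Near $\alpha^J$, therefore, $\Pi$ coincides with the halfspace $\gamma_J+1\ge0$ of $\cH$. So this inequality defines a facet, and no other inequality in the list defines the same one.
\end{proof}

\end{document}
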